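\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IPP}{\mathscr{P}}
\newcommand{\Id}{{\rm d}}
\newcommand{\vol}{\mathrm{vol}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{A short proof of hydrogen type stability on nonparabolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a complete Riemannian $3$-manifold with a Gaussian upper heat kernel bound, and let $G$ be its minimal positive Green's function. We give an elementary proof that every nonnegative generalized Laplacian $\IPP=\nabla^\dagger\nabla+V_{\IPP}$ on $M$ satisfies
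\[
\IPP-\kappa G(\bullet,y)\geq -C\kappa\Big(\kappa+2\int_M|V_{\IPP}|^2\Big)
\quad\text{for all $\kappa\geq 0$, $y\in M$},
\]
where $C$ depends only on $M$. This one inequality yields G\"uneysu's stability theorem, with and without spin. The proof completes a single square, using the Yukawa potential of the electron's own density. It requires no Sobolev inequality, no Kato inequality and no perturbation theory of forms. One correction to the theorem is necessary: if the self-energy carries the weight $\Lambda$, then the admissible range is $\kappa\leq\kappa_0\Lambda$. For $\Lambda\leq 1$ this contains the originally stated range $\kappa\leq\kappa_0\Lambda^2$, and we show that the latter fails for large $\Lambda$ on every such $M$.
\end{abstract}

\section{Introduction}

We begin with a one-electron atom in the Euclidean $\IR^3$, with nuclear charge proportional to $\kappa$, in a magnetic field $B$. Without spin, its energy is at least $-C\kappa^2$, whatever $B$ is. With spin, a bound independent of $B$ is possible only after the field energy $\Lambda\int|B|^2$ has been added. Fr\"ohlich, Lieb and Loss \cite{FLL} proved that the atom is then stable below a critical charge, and the zero modes of Loss and Yau \cite{LY} show that this charge is finite. A textbook account is given in \cite{LS}.

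G\"uneysu \cite{G} carried both stability results over to generalized Laplacians on complete $3$-manifolds with a Gaussian upper heat kernel bound, the Green's function serving as the Coulomb potential. His proof adapts that of theorem 9.1 in \cite{LS}. It passes from sections to functions by Kato's inequality. It then treats the scalar atom with a form bound of Stollmann and Voigt \cite{SV} and the KLMN theorem. Finally, it invokes the theorem that heat kernel bounds imply a Sobolev inequality, and concludes with an optimization in two cases.

The purpose of this note is to replace all of these steps by one direct computation with a smooth compactly supported section $f$. Let $\rho=|f|^2$ be its density and let
\[
u=(-\Delta+\mu^2)^{-1}\rho
\]
be the Yukawa potential of $\rho$. The proof rests on three observations:\vspace{2mm}

(i) {\it By Cauchy-Schwarz, $u$ is bounded in terms of the $\mathrm{L}^2$-norm of $\rho$.}\vspace{1mm}

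(ii) {\it The Coulomb energy of $f$ with respect to $y$ is $u(y)$, up to an error of order $\mu$.}\vspace{1mm}

(iii) {\it Expanding $\|\nabla f-\Id\log u\otimes f\|^2\geq 0$ bounds $\int\rho^2/u$ in terms of the kinetic energy of $f$.}\vspace{2mm}

Several of the ingredients are old. The square in (iii) is Jacobi's ground state substitution, a standard source of Hardy inequalities (see for example \cite{F}). Controlling a form by the supremum of a resolvent potential is the idea of theorem 3.1 in \cite{SV}. Together, (i) and (iii) reprove a Gagliardo-Nirenberg inequality, and it is well known that such inequalities follow from heat kernel bounds (see \cite{BCS} and its references). Using $\IPP\geq 0$ to discard part of the energy is taken from the proofs in \cite{LS,G}. Our contribution is to make the substitution with the potential of $|f|^2$ itself. This one smooth function handles the connection, the spin term and the Coulomb singularity together.

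The note is organized as follows. Section \ref{results} contains the stability theorem, the correction to its range of parameters, and the physical special cases. The theorem is proved in section \ref{proof}. Section \ref{sharp}, which is not needed for that proof, shows that the correction cannot be avoided. Only one-electron atoms are treated here; for many-body stability on manifolds, without spin, see \cite{E,S}.

\section{Main results}\label{results}

Throughout, $M$ is a smooth connected noncompact Riemannian $3$-manifold with empty boundary. We write $\Id(x,y)$ for its distance, $\Delta=-\Id^\dagger\Id$ for its Laplace-Beltrami operator and $p_t(x,y)$ for its minimal positive heat kernel. Integrals over $M$ refer to the volume measure $\vol$. Fiberwise norms and operator norms are denoted by $|\bullet|$, while $\|\bullet\|$ and $\langle\bullet,\bullet\rangle$ refer to $\mathrm{L}^2$.

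We use the following basic facts, which hold on every connected Riemannian manifold \cite{Gr}. The heat kernel is smooth, symmetric and strictly positive, and the semigroup law gives
\begin{align}
\|p_t(x,\bullet)\|^2=p_{2t}(x,x).\label{ck}
\end{align}
Moreover, the Laplace transform of the heat semigroup is the resolvent: for $\rho\in\mathrm{C}^\infty_0(M)$ and $\mu>0$, the function
\begin{align}
u(x):=\int_0^\infty \mathrm{e}^{-\mu^2t}\int_M p_t(x,z)\rho(z)\,\vol(\Id z)\,\Id t\label{yuk}
\end{align}
is smooth and solves $(-\Delta+\mu^2)u=\rho$.

The geometric hypothesis is that of \cite{G}:\vspace{2mm}

{\bf Assumption (A):} {\it $M$ is complete, and for some constants $C_1,C_2>0$,}
\[
p_t(x,y)\leq C_1t^{-3/2}\mathrm{e}^{-\Id(x,y)^2/(C_2t)}\qquad(t>0,\ x,y\in M).
\]

Under (A), the minimal positive Green's function
\[
G(x,y):=\int_0^\infty p_t(x,y)\,\Id t
\]
is at most $C_1\sqrt{\pi C_2}/\Id(x,y)$. In particular, $G(\bullet,y)\in\mathrm{L}^2_{\mathrm{loc}}(M)$.

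\begin{Definition}
A {\it generalized Laplacian} on $M$ is an operator
\[
\IPP=\nabla^\dagger\nabla+V_{\IPP}
\]
on the smooth compactly supported sections $\Gamma_{\mathrm{C}^\infty_0}(M,E)$ of a Hermitian vector bundle $E\to M$, where $\nabla$ is a Hermitian covariant derivative and $V_{\IPP}$ is a smooth self-adjoint section of $\mathrm{End}(E)$. Its {\it self-energy} is
\[
S(\IPP):=\int_M|V_{\IPP}|^2.
\]
For $\kappa\geq 0$ and $y\in M$, we let $H(\IPP,\kappa,y)$ be the closure of the symmetric operator $\IPP-\kappa G(\bullet,y)$ with domain $\Gamma_{\mathrm{C}^\infty_0}(M,E)$.
\end{Definition}

These are exactly the formally self-adjoint second order operators with the principal symbol of $-\Delta$ \cite{N}, so the definition agrees with that of \cite{G}. If (A) holds and $S(\IPP)<\infty$, then $H(\IPP,\kappa,y)$ is self-adjoint \cite{G,GP}, but our proofs do not use this.

Here is the main result. The bundle $E$ is arbitrary.

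\begin{Theorem}\label{main}
Assume (A), and put $C:=150\,C_1^2$ and $\kappa_0:=1/(2C)$. Every generalized Laplacian $\IPP\geq 0$ on $M$ with $S(\IPP)<\infty$ satisfies
\begin{align}
H(\IPP,\kappa,y)\geq -C\kappa\big(\kappa+2S(\IPP)\big)\qquad(\kappa\geq 0,\ y\in M).\label{one}
\end{align}
In particular, the following hold for all generalized Laplacians $\IPP$ and all $y\in M$.\vspace{1mm}

{\rm a)} If $V_{\IPP}=0$, then $H(\IPP,\kappa,y)\geq -C\kappa^2$ for all $\kappa\geq 0$.\vspace{1mm}

{\rm b)} If $\IPP\geq 0$ and $S(\IPP)<\infty$, then for all $\Lambda>0$ and $0\leq\kappa\leq\kappa_0\Lambda$,
\[
H(\IPP,\kappa,y)+\Lambda S(\IPP)\geq -C\kappa^2.
\]
\end{Theorem}

Apart from the value of $\kappa_0$, the range in b) is optimal on every manifold under consideration:

\begin{Proposition}\label{opt}
Assume (A) and let $y\in M$. There is a $\kappa_1>0$ such that, whenever $\Lambda>0$ and $\kappa>\kappa_1\Lambda$,
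\[
\inf_{\IPP,f}\Big(\langle H(\IPP,\kappa,y)f,f\rangle+\Lambda S(\IPP)\Big)=-\infty.
\]
The infimum runs over the scalar operators $\IPP=-\Delta+V\geq 0$ with real $V\in\mathrm{C}^\infty_0(M)$, and over $f\in\mathrm{C}^\infty_0(M)$ with $\|f\|=1$.
\end{Proposition}

\begin{Remark}
1. Part a) is part a) of the main theorem of \cite{G}. Part b) is stated there with the range $\kappa\leq\kappa_0\Lambda^2$ for all $\Lambda>0$.\footnote{All comparisons refer to the arXiv text of \cite{G}. We have not checked later printed accounts.} {\it In that form it is false:} for any $\kappa_0>0$, proposition \ref{opt} applies to $\Lambda>\kappa_1/\kappa_0$ and $\kappa=\kappa_0\Lambda^2$. The exponent comes from a slip in the optimization in \cite{G}. For $q,N>0$, the maximum of $s\mapsto sq-s^2N/\Lambda$ is $\Lambda q^2/(4N)$, whereas the value $\Lambda^2q^2/(4N)$ is used there.\vspace{1mm}

2. Theorem \ref{main} recovers the original assertion wherever it is true. If $\Lambda\leq\Lambda_0$, then $\kappa\leq(\kappa_0/\Lambda_0)\Lambda^2$ implies $\kappa\leq\kappa_0\Lambda$. Thus the version with $\Lambda^2$ holds on every bounded set of values of $\Lambda$, and by proposition \ref{opt} it holds on no unbounded set. For small $\Lambda$, the linear range is the larger one.
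\end{Remark}

Let us record the two cases of physical interest. A {\it magnetic Laplacian} is an operator $\nabla^\dagger\nabla$ on a Hermitian line bundle. A {\it Pauli operator} is the square of the Dirac operator of a Hermitian Clifford module of rank $2$ with a Clifford connection. It is a nonnegative generalized Laplacian, whose potential consists of a scalar curvature term and a Zeeman term. Hence:

\begin{Corollary}
Under (A), theorem \ref{main} a) applies to all magnetic Laplacians on $M$, and theorem \ref{main} b) applies to all Pauli operators on $M$ with finite self-energy.
\end{Corollary}

In \cite{G} the self-energy of a Pauli operator is formed with the Hilbert-Schmidt norm. This norm dominates the operator norm, so the corollary also holds with that convention.

\section{Proof of theorem \ref{main}}\label{proof}

We first carry out the ground state substitution for sections.

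\begin{Lemma}\label{square}
Let $\nabla$ be a Hermitian covariant derivative in $E$, let $f\in\Gamma_{\mathrm{C}^\infty_0}(M,E)$, and let $u:M\to(0,\infty)$ be smooth. Then
\[
\|\nabla f\|^2+\int_M\frac{\Delta u}{u}\,|f|^2\geq 0.
\]
\end{Lemma}

\begin{proof}
Put $\alpha:=\Id u/u$, so that $|\alpha|^2-\Id^\dagger\alpha=\Delta u/u$. Since $\nabla$ is Hermitian,
\[
|\nabla f-\alpha\otimes f|^2=|\nabla f|^2-(\alpha,\Id|f|^2)+|\alpha|^2|f|^2.
\]
Integrate over $M$, and integrate the middle term by parts.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Parts a) and b) follow from (\ref{one}), because $\nabla^\dagger\nabla\geq 0$ and because $\kappa\leq\kappa_0\Lambda$ means $2C\kappa\leq\Lambda$. A lower bound for an operator passes to its closure, so it suffices to test (\ref{one}) on $f\in\Gamma_{\mathrm{C}^\infty_0}(M,E)$ with $\|f\|=1$. We may assume $\kappa>0$. Set
\[
K:=5C_1,\qquad S:=S(\IPP),\qquad \mu:=2K(\kappa+2S),\qquad \rho:=|f|^2.
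\]
Then $\rho\in\mathrm{C}^\infty_0(M)$ is nonnegative with $\int_M\rho=1$. The function $u$ from (\ref{yuk}) is therefore smooth and strictly positive, with $\Delta u/u=\mu^2-\rho/u$.\vspace{1mm}

(i) By Cauchy-Schwarz, (\ref{ck}) and $p_t\leq C_1t^{-3/2}$, we have everywhere on $M$
\begin{align}
u\leq\|\rho\|\sqrt{C_1}\int_0^\infty\mathrm{e}^{-\mu^2t}(2t)^{-3/4}\,\Id t
\leq\sqrt{K/\mu}\,\|\rho\|=:U.\label{i}
\end{align}
Here the integral equals $2^{-3/4}\Gamma(1/4)\mu^{-1/2}<\sqrt{5/\mu}$.\vspace{1mm}

(ii) Subtracting (\ref{yuk}) from the time integral for $G$, and using $p_t\leq C_1t^{-3/2}$ and $\int_M\rho=1$, we get
\begin{align}
\int_MG(\bullet,y)\rho-u(y)\leq C_1\int_0^\infty\frac{1-\mathrm{e}^{-\mu^2t}}{t^{3/2}}\,\Id t
=2\sqrt{\pi}\,C_1\mu\leq K\mu.\label{ii}
\end{align}

(iii) Lemma \ref{square} and (\ref{i}) give
\[
\|\nabla f\|^2+\mu^2\geq\int_M\frac{\rho^2}{u}\geq\frac{\|\rho\|^2}{U}=\frac{\mu U}{K}.
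\]
Since $S\leq\mu/(4K)$, Cauchy-Schwarz gives $|\langle V_{\IPP}f,f\rangle|\leq\sqrt{S}\,\|\rho\|\leq\mu U/(2K)$. Hence
\begin{align}
\langle\IPP f,f\rangle+\mu^2\geq\frac{\mu U}{2K}.\label{iii}
\end{align}

Now we combine (\ref{i}), (\ref{ii}) and (\ref{iii}), and then use $2K\kappa\leq\mu$ and $\IPP\geq 0$:
\[
\kappa\int_MG(\bullet,y)\rho\leq\kappa(U+K\mu)
\leq\frac{2K\kappa}{\mu}\langle\IPP f,f\rangle+3K\kappa\mu
\leq\langle\IPP f,f\rangle+3K\kappa\mu.
\]
As $3K\kappa\mu=6K^2\kappa(\kappa+2S)$ and $6K^2=C$, this is (\ref{one}).
\end{proof}

\section{Proof of proposition \ref{opt}}\label{sharp}

We concentrate a zero energy solution at the nucleus. This is a scalar version of the collapse mechanism of \cite{FLL,LY}.

\begin{proof}[Proof of proposition \ref{opt}]
Choose a smooth $w:M\to[0,1]$ which equals $\Id(\bullet,y)^2$ near $y$ and vanishes only at $y$, such that $B:=\mathrm{supp}(1-w)$ is compact. Choose $\chi\in\mathrm{C}^\infty_0(M)$ with $0\leq\chi\leq 1$ and $\chi=1$ near $B$. For $0<\varepsilon\leq 1$ put
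\[
\varphi:=\frac{1}{\varepsilon^2+w},\qquad h:=\chi\varphi,\qquad
V:=\frac{\Delta\varphi}{\varphi}=-\varphi\Delta w+2\varphi^2|\Id w|^2.
\]
Then $V$ is smooth and supported in $B$, and $\IPP:=-\Delta+V$ is nonnegative by lemma \ref{square}.

There are $a,b>0$, depending only on $M$, $w$ and $\chi$, such that
\begin{align}
|V|\leq ah,\qquad \|h\|^2\leq b/\varepsilon,\qquad\text{and hence}\qquad S(\IPP)\leq a^2b/\varepsilon.\label{ab}
\end{align}
For the first bound, note that $|\Id w|^2=4w$ near $y$. Thus $\varphi|\Id w|^2$ is bounded uniformly in $\varepsilon$, as is $\Delta w$, while $h=\varphi$ on $B$. The second bound follows from polar coordinates near $y$ and $\int_0^\infty r^2(\varepsilon^2+r^2)^{-2}\Id r=\pi/(4\varepsilon)$.

On the support of $1-\chi$ we have $w=1$ and $V=0$. So $h=\varphi-(1-\chi)/(1+\varepsilon^2)$, and $\IPP\varphi=0$ implies
\[
\IPP h=-\frac{\Delta\chi}{1+\varepsilon^2}.
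\]
This function is uniformly bounded and supported in a fixed compact set on which $h\leq 1$. Therefore $\langle\IPP h,h\rangle$ and $\int_MG(\bullet,y)\IPP h$ are $O(1)$ as $\varepsilon\to 0$. From $-\Delta G(\bullet,y)=\delta_y$ (see \cite{Gr}, chapter 13) and (\ref{ab}) we obtain
\[
\varepsilon^{-2}=h(y)=\int_MG(\bullet,y)(\IPP h-Vh)\leq O(1)+a\int_MG(\bullet,y)h^2.
\]
For fixed $\kappa>0$ and all small $\varepsilon$, it follows that $\langle H(\IPP,\kappa,y)h,h\rangle\leq-\kappa/(2a\varepsilon^2)$. With $f:=h/\|h\|$, the bounds (\ref{ab}) now give
\[
\langle H(\IPP,\kappa,y)f,f\rangle+\Lambda S(\IPP)\leq\frac{1}{\varepsilon}\Big(a^2b\Lambda-\frac{\kappa}{2ab}\Big).
\]
If $\kappa>\kappa_1\Lambda$ with $\kappa_1:=2a^3b^2$, the right hand side tends to $-\infty$ as $\varepsilon\to 0$.
\end{proof}

\end{document}
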